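\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\dw}{\delta_{\mathrm w}}
\newcommand{\dm}{\delta_{\mathrm m}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\title[Mild mixing and non-recurrence]
{Mild mixing, minimality and non-recurrence along multiplicative semigroups of $\mathbb N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37A25; Secondary 37A44, 37B20}
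\keywords{Mild mixing, non-recurrence, multiplicative semigroups, Poisson suspensions, time changes}

\begin{document}
\begin{abstract}
Let $S_{\mathcal P}$ be the multiplicative semigroup generated by $d$ primes,
and let $q$ be any other prime. We construct a minimal, uniquely ergodic,
mildly mixing homeomorphism with an open set, of measure arbitrarily close to
$q^{-d}$, that never returns to itself at a time in $S_{\mathcal P}$. This
strengthens Liu's weakly mixing counterexample to a question of Bergelson, and
settles the version of the question for minimal systems. For a class of sets
that contains all finitely generated semigroups and their polynomial images,
we prove that a set is non-recurrent for some mildly mixing system if and only
if it is non-recurrent for some system. The accompanying bound on the measure
of the non-returning set is best possible in this class.
\end{abstract}
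\maketitle

\section{Introduction}
The simplest obstructions to recurrence along a set of integers come from
rotations, and it is natural to ask what remains when rotations are excluded
by a mixing assumption. Throughout, a \emph{system} is an invertible
measure-preserving transformation $T$ of a standard probability space
$(X,\mu)$. A measurable set $A$ \emph{avoids} $R\subset\N=\{1,2,\ldots\}$ if
$A\cap T^{-r}A=\varnothing$ for all $r\in R$. The set $R$ is
\emph{non-recurrent} for the system if some set of positive measure avoids it.

For a set $\cP$ of primes, let $S_\cP$ consist of the positive integers all of
whose prime factors lie in $\cP$. Bergelson \cite[Question~3]{Bergelson} asked
whether $\{2^m3^n:m,n\ge1\}$ is recurrent for every weakly mixing system.
Frantzikinakis, Host and Kra \cite[Section~3.2]{FHK} repeated the question,
together with its topological version, which concerns minimal weakly mixing
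homeomorphisms. Liu \cite[Theorem~1.1]{Liu} recently proved that $S_\cP$ is
non-recurrent for some weakly mixing system whenever $\cP$ is finite, and
reports an earlier unpublished proof in notes communicated by Kra. Liu's
example is a product of Gaussian systems and has rigid factors. It yields a
topologically weakly mixing subshift \cite[Proposition~4.7]{Liu}, for which
minimality is not asserted.

Recall that a system is \emph{mildly mixing} \cite{FW} if the only functions
$f\in L^2(\mu)$ with $\|f\circ T^{n_j}-f\|_2\to0$ along some sequence
$n_j\to\infty$ are the constants. Mild mixing lies strictly between weak and
strong mixing. A homeomorphism is \emph{strictly ergodic} if it is minimal and
has only one invariant probability measure.

\begin{theorem}\label{thm:main}
Let $\cP$ be a set of $d\ge1$ primes, let $q\notin\cP$ be a prime, and let
$\varepsilon>0$. There is a strictly ergodic homeomorphism $T$ of a compact
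metric space, mildly mixing for its invariant measure $\mu$, and a nonempty
open set $U$ such that
\[
 \mu(U)>q^{-d}-\varepsilon
 \qquad\text{and}\qquad
 U\cap T^{-r}U=\varnothing\quad(r\in S_\cP).
\]
\end{theorem}

Since $\mu$ has full support, $T$ is topologically weakly mixing, so the
topological question also has a negative answer. Mild mixing cannot be replaced
by strong mixing, or even by light mixing, which requires
$\liminf_n\mu(A\cap T^{-n}B)>0$ for all $A,B$ of positive measure: every
infinite set is recurrent for such systems.

To state a general result, let $\delta(R)$ be the supremum of $\mu(A)$ over all
systems and all sets $A$ that avoid $R$. Let $\dw(R)$ and $\dm(R)$ be the same
supremum over weakly mixing and over mildly mixing systems. Thus
$\dm(R)\le\dw(R)\le\delta(R)$, and $R$ is a set of measurable recurrence
exactly when $\delta(R)=0$. Write $\T=\R/\Z$. We call an infinite set
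$E\subset\N$ \emph{convergent} if, for infinitely many $\beta\in\T$, the points
$r\beta$ have a limit in $\T$ as $r\to\infty$ in $E$. Adding finitely many
elements to $E$ does not affect this property.

\begin{theorem}\label{thm:general}
If $R$ is contained in a union of $d$ convergent sets, then
\[
 \dm(R)\ge\delta(R)^d .
\]
In particular, $R$ is non-recurrent for some mildly mixing system if and only
if it is not a set of measurable recurrence. If $d=1$, then
$\dm(R)=\dw(R)=\delta(R)$.
\end{theorem}

Liu's general criterion \cite[Theorem~1.2]{Liu} gives $\dw(R)>0$ under two
hypotheses. The first is that $R$ is, up to a finite set, a finite union of
infinite sets $E$ with $\gcd\{r\in E:r\ge N\}\to\infty$. Such sets are
convergent, since $r/D\to0$ in $\T$ for infinitely many integers $D$. The second
is that $R$ is not Bohr recurrent. Theorem~\ref{thm:general} replaces this by
the necessary condition $\delta(R)>0$, which is strictly weaker even under the
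first hypothesis (Corollary~\ref{cor:kriz}).

The exponent $d$ is optimal, already for multiplicative semigroups. Given
$\cP=\{p_1,\ldots,p_d\}$ and a prime $q\notin\cP$, put $P=p_1\cdots p_d$ and
\begin{equation}\label{eq:Gamma}
 \Gamma=\{sm:\ s\in S_\cP,\ 1\le m\le s^P,\ q\nmid m\}.
\end{equation}
This is a multiplicative semigroup containing $S_\cP$.

\begin{theorem}\label{thm:sharp}
The semigroup $\Gamma$ is a union of $d$ convergent sets, and
\[
 \delta(\Gamma)=q^{-1},\qquad \dw(\Gamma)=\dm(\Gamma)=q^{-d}.
\]
Moreover, Theorem~\ref{thm:main} holds with $\Gamma$ in place of $S_\cP$.
\end{theorem}

For $S_\cP$ itself, take $q$ to be the least prime outside $\cP$. Then
$1,\ldots,q-1\in S_\cP$, and so
\[
 q^{-d}\le\dm(S_\cP)\le\dw(S_\cP)\le\delta(S_\cP)=q^{-1}.
\]
Theorem~\ref{thm:main} is therefore sharp for a single prime. We do not
determine $\dw(S_\cP)$ when $d\ge2$. Nor do we decide whether $\dw(S_\cP)>0$
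for some infinite $\cP$, although Proposition~\ref{prop:sparse} shows that no
bound on the counting function of $\cP$ can replace finiteness.

Non-recurrence for weakly mixing systems was studied by Bergelson, del Junco,
Lema\'nczyk and Rosenblatt \cite{BDJLR}. They showed in particular that
Chacon's transformation, which is mildly mixing, is non-recurrent along a
certain lacunary sequence. Grivaux \cite[Theorems~1.1 and~1.2]{Grivaux}
obtained weakly mixing examples for divisibility chains, for sequences whose
ratios tend to infinity, and for non-Jamison sequences that are non-recurrent
for a circle rotation. Convergent sets with all limits equal to zero are known
as $TB$-sequences. They are rigidity sequences, by work of Adams \cite{Adams},
Fayad and Thouvenot \cite{FT}, and Badea and Grivaux \cite{BG}; see
\cite[Section~3]{BGM}. As in \cite{Liu}, we split a semigroup according to the
largest prime exponent, following \cite[Section~6.1]{BG}, and we combine the
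parts by a product, following \cite[Section~4]{BDJLR}. Series whose early terms
are removed by divisibility and whose late terms are small occur in
\cite{Maucourant} and \cite{Liu}.

Our proofs do not use rigidity along $R$. Instead we construct a real cocycle
that is uniformly bounded at the times of a convergent set, but has a term of
order one at every scale. The second property makes it diverge along some
sequence in every IP set. A Poisson suspension then turns an arbitrary
non-recurrent system into a mildly mixing one. We select the earliest point of
the Poisson process in a slab, much as in Mat\'ern's hard-core thinning
\cite{Matern}, and boundedness of the cocycle makes the loss of measure
arbitrarily small. For Theorem~\ref{thm:main} we use a similar cocycle to change
time in a flow on a solenoid. That construction adapts Chacon's spacer argument
\cite{Chacon} and Ornstein's random spacers \cite{Ornstein}; for mild mixing
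obtained by shearing in special flows, compare \cite{FL}.

\smallskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:poisson} gives a cocycle criterion for mildly mixing
non-recurrence. Section~\ref{sec:cocycles} constructs the cocycles and proves
Theorem~\ref{thm:general}. Section~\ref{sec:applications} contains applications
and the equalities in Theorem~\ref{thm:sharp}. Section~\ref{sec:minimal} proves
Theorem~\ref{thm:main}, with $\Gamma$ in place of $S_\cP$.

\section{Preliminaries and Poisson non-recurrence}\label{sec:poisson}

\subsection{IP sets and mild mixing}
For $t\in\T$, let $\|t\|$ be the distance from $t$ to $0$. An \emph{IP set} is
the set of all nonempty finite sums of distinct terms of a strictly increasing
sequence in $\N$. A system is \emph{mixing along} $(n_j)$ if
$\mu(F\cap T^{-n_j}G)\to\mu(F)\mu(G)$ for all measurable $F,G$. We use the
standard fact that a finite product of mildly mixing systems is mildly mixing
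\cite[Chapter~9]{Furstenberg}, and the following simple criterion.

\begin{lemma}\label{lem:mild}
If every IP set contains a sequence along which $T$ is mixing, then $T$ is
mildly mixing.
\end{lemma}

\begin{proof}
Suppose that $f\ne0$ has mean zero and $\|f\circ T^{n_j}-f\|_2\to0$, where
$n_j\to\infty$. Pass to an increasing subsequence with
$\sum_j\|f\circ T^{n_j}-f\|_2\le\|f\|_2$. Then
$\|f\circ T^n-f\|_2\le\|f\|_2$ on the IP set generated by this subsequence.
Along a mixing sequence, however, the left side tends to $\sqrt2\,\|f\|_2$.
\end{proof}

\subsection{Poisson suspensions}
Let $V$ be an invertible measure-preserving transformation of a standard
nonatomic $\sigma$-finite space $(Z,m)$. The Poisson process of intensity $m$ is
a random countable set $\omega\subset Z$ such that $|\omega\cap C|$ is Poisson
with mean $m(C)$, and whose restrictions to disjoint sets are independent. Its
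law $\mu$ is preserved by $T\omega=V(\omega)$. The resulting system is the
\emph{Poisson suspension} of $V$; see \cite[Chapter~9]{CFS}. The next lemma is
classical.

\begin{lemma}\label{lem:poisson}
Let $C_1\subset C_2\subset\cdots$ be sets of finite measure with union $Z$. If
$m(C_L\cap V^{-n_j}C_L)\to0$ for every $L$, then $T$ is mixing along $(n_j)$.
\end{lemma}

\begin{proof}
By approximation, assume that the events $F$ and $G$ depend only on
$\omega\cap C_L$. Put $O=C_L\cap V^{-n}C_L$ and
$F'=\{\omega:\omega\setminus O\in F\}$. The events $F'$ and $T^{-n}G$ depend on
the disjoint sets $C_L\setminus O$ and $V^{-n}C_L$, so they are independent.
Since $\mu(F\mathbin\triangle F')\le m(O)$, we obtain
$|\mu(F\cap T^{-n}G)-\mu(F)\mu(G)|\le2m(O)$.
\end{proof}

\subsection{A cocycle criterion for non-recurrence}
A \emph{cocycle} over a system $(W,\PP,T_0)$ is a family of measurable functions
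$c_n:W\to\R$, $n\in\Z$, with $c_{n+n'}=c_n+c_{n'}\circ T_0^n$. The system need
not be ergodic. We call the cocycle \emph{IP-divergent} if every IP set contains
a sequence $(n_j)$ such that $\PP(|c_{n_j}|\le L)\to0$ for every $L$.

\begin{proposition}\label{prop:criterion}
Let $R\subset\N$. If some IP-divergent cocycle satisfies $|c_r(w)|\le K$ for all
$r\in R$ and $w\in W$, where $K<\infty$, then $\dm(R)=\delta(R)$.
\end{proposition}

\begin{proof}
Let $(Y,\nu,S)$ be any system with a set $B$ that avoids $R$. Give
$Z=W\times Y\times\R\times[0,\infty)$ the product $m$ of $\PP$, $\nu$ and
Lebesgue measures, and define
\[
 V(w,y,s,t)=(T_0w,\,Sy,\,s+c_1(w),\,t).
\]
Let $T$ be the Poisson suspension of $V$. For $C_L=\{|s|\le L,\ t\le L\}$,
\[
 m(C_L\cap V^{-n}C_L)\le2L^2\,\PP(|c_n|\le2L).
\]
By Lemmas~\ref{lem:poisson} and~\ref{lem:mild}, $T$ is mildly mixing.

Fix $L>0$ and consider the slab $\{|s|\le L+K\}$. Let $A$ be the set of
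configurations $\omega$ that have a unique point with least $t$-coordinate in
the slab, and for which this point satisfies $|s|\le L$ and $y\in B$. The
$t$-coordinates of the points in the slab form a Poisson process of finite rate,
and the other coordinates are independent marks. The first point is therefore
almost surely unique, and
\[
 \mu(A)=\frac{L}{L+K}\,\nu(B).
\]

Suppose that $r\in R$ and that $\omega$ and $T^r\omega$ both lie in $A$, with
first points $z$ and $z'$. The maps $V^{\pm r}$ preserve $t$ and change $s$ by
at most $K$. Hence $V^rz$ is a point of $T^r\omega$ in the slab, which gives
$t(z')\le t(z)$. Likewise $V^{-r}z'$ is a point of $\omega$ in the slab, which
gives $t(z)\le t(z')$. By uniqueness, $z'=V^rz$. The $Y$-coordinate of $z$ then
lies in $B\cap S^{-r}B$, a contradiction. So $A$ avoids $R$, and letting
$L\to\infty$ gives $\dm(R)\ge\nu(B)$.
\end{proof}

\section{Convergent sets and cocycles}\label{sec:cocycles}

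Fix a convergent set $E$. We first make the limits small by an affine change.

\begin{lemma}\label{lem:dense}
There are integers $a\ge1$ and $b$ such that, for every $\eta>0$, the set
\[
 \Lambda_\eta=\Bigl\{\beta\in\T:\
 \limsup_{r\to\infty,\ r\in E}\|(ar-b)\beta\|<\eta\Bigr\}
\]
is dense in $\T$.
\end{lemma}

\begin{proof}
The points $\beta$ for which $\gamma(\beta)=\lim_{r\in E}r\beta$ exists form an
infinite, hence dense, subgroup $\Lambda$, and $\gamma:\Lambda\to\T$ is a
homomorphism. If the graph of $\gamma$ is dense in $\T^2$, take $(a,b)=(1,0)$.
Otherwise a nontrivial character of $\T^2$ is trivial on the graph. That is,
$a\gamma(\beta)=b\beta$ on $\Lambda$ for some $(a,b)\ne(0,0)$. Since $\Lambda$ is
infinite, $a\ne0$, and we may assume $a\ge1$. Then $\Lambda\subset\Lambda_\eta$
for every $\eta$.
\end{proof}

\begin{lemma}\label{lem:frequencies}
There are finitely supported probability measures $\rho_1,\rho_2,\ldots$ on $\T$
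and a constant $K$ with the following properties.
\begin{enumerate}
\item[(i)] For every choice of $\beta_k\in\supp\rho_k$ and every
$r\in E\cup\{1\}$, we have $\sum_k\|r\beta_k\|\le K$.
\item[(ii)] Put $v_k(n)=\int(1-\cos2\pi n\beta)\,d\rho_k(\beta)$. For each
$n\in\N$ there is an index $k(n)$ with $v_{k(n)}(n)>1/2$, and $k(n)\to\infty$ as
$n\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $a,b$ from Lemma~\ref{lem:dense}. We construct integers $L_k$ and measures
$\rho_k'$, starting from $L_1=1$ and $L_2=2$. Suppose that $L_k$ and $L_{k+1}$
are known. For $n\ge L_k$, the mean of $\cos2\pi n\beta$ over
$\beta\in[0,1/L_k]$ is at most $1/(2\pi)$. By density, there is a finitely
supported probability measure $\rho'_k$ on $\Lambda_{2^{-k}}\cap[0,1/L_k]$ with
\[
 \int\cos2\pi n\beta\,d\rho_k'(\beta)<\frac12\qquad(L_k\le n<L_{k+1}).
\]
Then choose $L_{k+2}\ge2L_{k+1}$ so large that $\|n\beta\|<2^{-k}$ whenever
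$\beta\in\supp\rho_k'$, $n\in aE-b$ and $n\ge L_{k+2}$.

Let $\beta'_k\in\supp\rho'_k$. Then $\sum_k\|\beta'_k\|\le2$. If $n\in aE-b$
and $L_j\le n<L_{j+1}$, we separate the indices $k\le j-2$, $k\in\{j-1,j\}$ and
$k>j$ to get
\[
 \sum_k\|n\beta_k'\|\le\sum_{k\le j-2}2^{-k}+1+\sum_{k>j}\frac{L_{j+1}}{L_k}\le4.
\]
If $n\in aE-b$ and $n\le0$, then $|n|\le|b|$ and the sum is at most $2|b|$. It
follows that $\sum_k\|ar\beta_k'\|\le4+4|b|$ for all $r\in E$.

Let $\rho_k$ be the image of $\rho_k'$ under multiplication by $a$. Then (i)
holds with $K=4+4|b|+2a$, and (ii) holds with $k(n)$ defined by
$L_{k(n)}\le an<L_{k(n)+1}$.
\end{proof}

\begin{proposition}\label{prop:cocycle}
There is an IP-divergent cocycle that is uniformly bounded at the times of
$E\cup\{1\}$.
\end{proposition}

\begin{proof}
Let $W=\prod_k(\supp\rho_k\times\T)$, with coordinates $(\beta_k,\theta_k)$. Let
$\PP$ be the product of the measures $\rho_k$ and Lebesgue measures. The map
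$T_0$ that fixes each $\beta_k$ and sends $\theta_k$ to $\theta_k+\beta_k$
preserves $\PP$. Define
\[
 c_n=\sum_{k\ge1}\bigl(\cos2\pi(\theta_k+n\beta_k)-\cos2\pi\theta_k\bigr).
\]
By Lemma~\ref{lem:frequencies}(i), the series converges absolutely and defines a
cocycle with $|c_r|\le2\pi K$ for $r\in E\cup\{1\}$. Its terms are independent,
centred and bounded by $2$, and the $k$th term has variance $v_k(n)$. By the
central limit theorem, $\PP(|c_{n_j}|\le L)\to0$ for every $L$ as soon as
$\sum_kv_k(n_j)\to\infty$.

It therefore suffices to show that, for every $M$, every IP set has an element
$n$ with $v_k(n)>1/2$ for at least $M$ indices $k$. For $M=1$ this is
Lemma~\ref{lem:frequencies}(ii). Suppose that it holds for $n$ and a set $I$ of
$M$ indices, and let $\Sigma=\bigcup_{k\in I}\supp\rho_k$, a finite set. Let
$\sigma_l$ be the sum of the first $l$ generators of the IP set. The sequence
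$(\sigma_l\beta)_{\beta\in\Sigma}$ has a convergent subsequence in $\T^\Sigma$.
Hence there are differences $n'=\sigma_{l'}-\sigma_l$, with $l'>l$ and $l$
arbitrarily large, for which $\max_{\beta\in\Sigma}\|n'\beta\|$ is arbitrarily
small. We can thus arrange that $n+n'$ belongs to the IP set, that
$v_k(n+n')>1/2$ for all $k\in I$, and that $k(n+n')\notin I$. This gives $M+1$
indices and completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $R\subset E_1\cup\cdots\cup E_d$ with each $E_i$ convergent, and put
$R_i=R\cap E_i$. Propositions~\ref{prop:criterion} and~\ref{prop:cocycle} give
$\dm(R_i)=\delta(R_i)\ge\delta(R)$. If $A_i$ avoids $R_i$ in a mildly mixing
system $X_i$, then $\prod_iA_i$ avoids $R$ in the mildly mixing system
$\prod_iX_i$. Hence $\dm(R)\ge\prod_i\dm(R_i)\ge\delta(R)^d$.
\end{proof}

\section{Applications}\label{sec:applications}

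\subsection{Semigroups and the optimal exponent}
Let $\Gamma$ be as in \eqref{eq:Gamma}. Write $\operatorname{ord}_p r$ for the
exponent of $p$ in $r$, and put
\[
 \Gamma_i=\bigl\{r\in\Gamma:\ \operatorname{ord}_{p_i}r
      =\max_j\operatorname{ord}_{p_j}r\bigr\}\qquad(1\le i\le d).
\]
These sets are infinite and cover $\Gamma$. If $r=sm\in\Gamma_i$, with $s,m$ as
in \eqref{eq:Gamma}, then $r\le s^{P+1}$ and $s\le P^{\operatorname{ord}_{p_i}r}$.
Consequently, for every $a\in\N$,
\begin{equation}\label{eq:divide}
 p_i^a\mid r\qquad\text{whenever } r\in\Gamma_i\text{ and } r\ge P^{(P+1)a}.
\end{equation}
In particular, each $\Gamma_i$ is convergent.

\begin{proof}[Proof of the equalities in Theorem~\ref{thm:sharp}]
No element of $\Gamma$ is divisible by $q$, so the rotation on $\Z/q\Z$ gives
$\delta(\Gamma)\ge1/q$. For large $s\in S_\cP$, the numbers $s,2s,\ldots,(q-1)s$
lie in $\Gamma$. If $A$ avoids $\Gamma$, the sets $T^{-js}A$, $0\le j<q$, are
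then disjoint. Hence $\delta(\Gamma)=1/q$, and Theorem~\ref{thm:general} gives
$\dm(\Gamma)\ge q^{-d}$.

Now let $T$ be weakly mixing and let $A$ avoid $\Gamma$. Take $k$ so large that
$qP^k\le2^{kP}$. For $x\in X$ and $0\le a<q$, put
\[
 A_a(x)=\{0\le n<qP^k:\ n\equiv a\pmod q,\ T^nx\in A\},
\]
and let $B_{i,a}$ be the image of $A_a(x)$ in $\Z/p_i^k\Z$. Suppose that
$n\in A_a(x)$ and $n'\in A_{a'}(x)$ are congruent modulo $p_i^k$, with $a\ne a'$.
Then $|n-n'|=p_i^km$ with $q\nmid m$ and $m\le qP^k\le(p_i^k)^P$. So
$|n-n'|\in\Gamma$, which is impossible. For each $i$, the sets $B_{i,a}$ are
therefore pairwise disjoint. The Chinese remainder theorem and the inequality of
the arithmetic and geometric means give
\[
 \prod_{a=0}^{q-1}\frac{|A_a(x)|}{P^k}
 \le\prod_{i=1}^d\prod_{a=0}^{q-1}\frac{|B_{i,a}|}{p_i^k}\le q^{-qd}.
\]
Since $T^q$ is ergodic, the left side tends to $\mu(A)^q$ almost everywhere as
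$k\to\infty$. Thus $\mu(A)\le q^{-d}$.
\end{proof}

\subsection{Polynomial images and other sets of times}
The next statement contains the result on translates in
\cite[Corollary~4.5]{Liu}.

\begin{corollary}
Let $|\cP|=d$, let $f\in\Z[x]$ be nonconstant with positive leading coefficient,
and put $R=f(S_\cP)\cap\N$. Then $\dm(R)\ge\delta(R)^d$. If $f(0)\ne0$, then
$\dm(R)>0$.
\end{corollary}

\begin{proof}
By \eqref{eq:divide}, for each $a$ we have $f(s)\equiv f(0)\pmod{p_i^a}$ for all
large $s\in\Gamma_i$. So the sets $f(\Gamma_i)\cap\N$ are convergent, and they
cover $R$. If $0<|f(0)|<2^a$, only finitely many elements of $R$ are divisible by
$P^a$. A large multiple $N$ of $P^a$ then divides no element of $R$, and
$\delta(R)\ge1/N$.
\end{proof}

\begin{corollary}\label{cor:sums}
Let $E$ be convergent and $h\in\N$. If every element of $R\subset\N$ is a sum of
at most $h$ elements of $\pm(E\cup\{1\})$, then $\dm(R)=\delta(R)$.
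\end{corollary}

\begin{proof}
For any cocycle, $\sup|c_n|$ is even and subadditive in $n$. The cocycle of
Proposition~\ref{prop:cocycle} is therefore uniformly bounded at the times of
$R$, and Proposition~\ref{prop:criterion} applies.
\end{proof}

For example, $\dm(R)=\delta(R)$ for every set of integers with boundedly many
nonzero digits in a fixed base. It also holds for the Fibonacci numbers, as one
sees by taking for $\beta$ the multiples of the golden ratio. If
$r_{k+1}/r_k\to\infty$, then $\{r_k\}$ is convergent by \cite{Eggleston} and
non-recurrent for a rotation by \cite{Pollington}. So $\dm(\{r_k\})>0$, which
upgrades the first part of \cite[Theorem~1.1]{Grivaux} to mild mixing.

\begin{corollary}\label{cor:kriz}
There is a set $R$ of topological recurrence, and hence of Bohr recurrence, such
that $\gcd\{r\in R:r\ge N\}\to\infty$ and $\dm(R)>0$.
\end{corollary}

\begin{proof}
A set is topologically recurrent exactly when its Cayley graph on $\Z$ has
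infinite chromatic number. K\v r\'\i\v z \cite{Kriz} constructed such a set $R_0$
with $\delta(R_0)>0$. The graph of $R_0\cap k!\Z$ also has infinite chromatic
number, since a finite colouring of it, refined by residues modulo $k!$, would
colour the graph of $R_0$. By compactness, some finite $R_k\subset R_0\cap k!\Z$
has chromatic number greater than $k$. The set $R=\bigcup_kR_k$ is topologically
recurrent and satisfies the condition on greatest common divisors. By
Theorem~\ref{thm:general}, $\dm(R)=\delta(R)\ge\delta(R_0)>0$.
\end{proof}

\subsection{Infinite sets of primes}
A finite set of integers is \emph{admissible} if it misses a residue class modulo
every prime. We use the theorem of Maynard and Tao \cite{Maynard}: for each $m$
there is $k_m$ such that, for every admissible set $H$ of size $k_m$, infinitely
many translates $a+H$ contain at least $m$ primes.

\begin{proposition}\label{prop:sparse}
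For every nondecreasing unbounded $g:\N\to\N$, there is a set $\cP$ of odd primes
with $|\cP\cap[1,x]|\le g(x)$ for all $x\in\N$ and $\dw(S_\cP)=0$.
\end{proposition}

\begin{proof}
List all pairs $(m,H)$ with $H$ admissible of size $k_m$. For each pair in turn,
add to $\cP$ exactly $m$ primes from a translate $a+H$, with $a$ so large that
these primes are odd and the counting bound is preserved.

Let $T$ be weakly mixing, let $A$ avoid $\cP$, and put $f=1_A-\mu(A)$. Fix $m$.
The integers $n$ with $|\langle f\circ T^n,f\rangle|<1/m$ have density one. We can
therefore choose, one element at a time, a set $H\subset k_m!\,\Z$ of size $k_m$
all of whose positive differences have this property. This set is admissible.
Let $\ell_1,\ldots,\ell_m$ be the primes added for $(m,H)$. Each satisfies
$\langle f\circ T^{\ell_j},f\rangle=-\mu(A)^2$, so by the Cauchy--Schwarz
inequality
\[
 \mu(A)^4\le\Bigl\|\frac1m\sum_{j=1}^mf\circ T^{\ell_j}\Bigr\|_2^2\le\frac2m .
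\]
Since $m$ is arbitrary, $\mu(A)=0$.
\end{proof}

\section{A strictly ergodic realization}\label{sec:minimal}

We now prove Theorem~\ref{thm:main} for $\Gamma\supset S_\cP$, which also
completes the proof of Theorem~\ref{thm:sharp}. We build one flow for each prime
$p_i$ and take the time-one map of their product. The index $i$ is omitted while
a single flow is under discussion.

Given a flow $(\phi_t)$ preserving a probability measure $\nu$, call a sequence of
sets $F_k$ \emph{asymptotically invariant} if
$\nu(F_k\mathbin\triangle\phi_tF_k)\to0$ for every $t$. This property is
preserved by finite intersections and by replacing $F_k$ with $\phi_{t_k}F_k$,
for any times $t_k$. If $\nu$ is ergodic, then
\begin{equation}\label{eq:independent}
 \int_{F_k}f\,d\nu-\nu(F_k)\int f\,d\nu\longrightarrow0\qquad(f\in L^1(\nu)).
\end{equation}
Indeed, every weak$^*$ limit point of $1_{F_k}-\nu(F_k)$ in $L^\infty(\nu)$ is
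invariant and has mean zero, so it vanishes.

\subsection{The flows}
We choose integers $4\le a_0<a_1<\cdots$, the same for all $i$, and write
\[
 D_k=p_i^{a_k},\qquad m_k=D_k/D_{k-1},\qquad w_k=\sqrt{D_{k-1}},\qquad
 s_k=qP^{a_{k-1}}.
\]
Note that $s_k$ does not depend on $i$ and is a multiple of $qD_{k-1}$. For
$k\ge1$, take $a_k$ so large that the following two conditions hold for every
$i$. The first is
\begin{equation}\label{eq:growth}
 w_{k+1}\ge\max\bigl\{ks_k,\ P^{(P+1)a_{k-1}}\bigr\}.
\end{equation}
It implies $w_{k+1}\ge2w_k$, so $\sum_k1/w_k\le1/2$. By \eqref{eq:divide}, it
also implies that $D_k$ divides every $r\in\Gamma_i$ with $r\ge w_{k+2}$.

For the second condition, put $\theta=1/3$ if $k\equiv i\pmod d$, and
$\theta=1/(100d)$ otherwise. Give the symbols $0,1,\sqrt2$ the probabilities
$\kappa(0)=1-2\theta$ and $\kappa(1)=\kappa(\sqrt2)=\theta$. We require a word
$b_k:\Z/m_k\Z\to\{0,1,\sqrt2\}$ such that
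\begin{equation}\label{eq:word}
 \Bigl|\frac1{m_k}\#\{x:\ b_k(x+x_j)=c_j\text{ for }1\le j\le J\}
      -\prod_{j=1}^J\kappa(c_j)\Bigr|<\frac1k
\end{equation}
for all $J\le4$, all distinct residues $x_1,\ldots,x_J$ and all symbols
$c_1,\ldots,c_J$. Such a word exists when $m_k$ is large. Indeed, choose its
letters independently with law $\kappa$. By the bounded differences inequality,
each of the $O(m_k^4)$ conditions fails with probability at most
$2\exp(-m_k/(8k^2))$.

Divide $\R/D_k\Z$ into the \emph{cells} $[xD_{k-1},(x+1)D_{k-1})$, indexed by
$x\in\Z/m_k\Z$. The \emph{core} of a cell consists of its points at distance at
least $w_k$ from both ends. Choose a $C^1$ function
$\psi_k:\R/D_k\Z\to[0,\sqrt2]$ that equals $b_k(x)$ on the core of cell $x$ and
satisfies $|\psi_k'|\le1/w_k$.

Let $G=\varprojlim\R/qD_k\Z$, with Haar measure $\lambda$. The translation flow
$g\mapsto g+t$, $t\in\R$, is uniquely ergodic, because $\R$ is dense in $G$.
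Regard each $\psi_k$ as a function on $G$. Fix $0<\eta<1/20$ and put
\[
 h=\eta\sum_k\psi_k',\qquad
 u(g,t)=\int_0^th(g+\tau)\,d\tau=\eta\sum_k\bigl(\psi_k(g+t)-\psi_k(g)\bigr).
\]
The function $h$ is continuous, has mean zero, and satisfies $|h|\le\eta$. Define
a continuous flow $\phi$ on $G$ by
\begin{equation}\label{eq:timechange}
 \phi_{t+u(g,t)}\,g=g+t .
\end{equation}
Multiplication by $1+h$ is a bijection from the finite invariant measures of the
translation flow to those of its time change $\phi$. So $\phi$ is uniquely
ergodic, with invariant probability measure $\mu=(1+h)\lambda$. If
$n=t+u(g,t)$, then $|t-n|\le|u(g,n)|+\eta|t-n|$. Hence
\begin{equation}\label{eq:lag}
 \phi_ng=g+t\quad\text{for some $t$ with}\quad|t-n|\le2|u(g,n)|.
\end{equation}

\begin{lemma}\label{lem:open}
Let $U_i\subset G$ be the preimage of the arc $(0,1-10\eta)$ of $\R/q\Z$. Then
$\mu(U_i)\ge(1-\eta)(1-10\eta)/q$, and $U_i\cap\phi_{-r}U_i=\varnothing$ for all
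$r\in\Gamma_i$.
\end{lemma}

\begin{proof}
The bound on the measure follows from $1+h\ge1-\eta$. Let $r\in\Gamma_i$, and
choose $j\ge0$ with $w_j\le r<w_{j+1}$, where $w_0=0$. In the series for
$u(g,r)/\eta$, the terms with $k\le j-2$ vanish because $D_k\mid r$. The terms
with $k\in\{j-1,j\}$ are at most $\sqrt2$ in absolute value, and those with $k>j$
are at most $r/w_k\le2^{j+1-k}$. Thus $|u(g,r)|\le5\eta$, and $\phi_rg=g+t$ with
$|t-r|\le10\eta$. If $g$ and $g+t$ both lay in $U_i$, we would have
$\dist(t,q\Z)<1-10\eta$, and hence $\dist(r,q\Z)<1$. This contradicts $q\nmid r$.
\end{proof}

\subsection{Mild mixing}
Put $\Delta_k(g)=\psi_k(g+s_k)-\psi_k(g)$. In the series for $u(g,s_k)$, the terms
of index less than $k$ vanish. By \eqref{eq:growth}, those of index greater than
$k$ contribute $O(1/k)$. Thus $u(g,s_k)=\eta\Delta_k(g)+O(1/k)$ uniformly in $g$.
Also $g+s_k\to g$ uniformly, and \eqref{eq:timechange} gives
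$\phi_{s_k}g=\phi_{-u(g,s_k)}(g+s_k)$. Since $\Delta_k$ is uniformly bounded,
\begin{equation}\label{eq:shear}
 \sup_{g\in G}\dist\bigl(\phi_{s_k}g,\ \phi_{-\eta\Delta_k(g)}\,g\bigr)
 \longrightarrow0 .
\end{equation}
For each fixed $c\in\R$, it follows that
\begin{equation}\label{eq:shearL2}
 \bigl\|1_{\{\Delta_k=c\}}\,(f\circ\phi_{s_k}-f\circ\phi_{-\eta c})\bigr\|_2
 \longrightarrow0\qquad(f\in L^2(\mu)),
\end{equation}
first for continuous $f$ and then by density.

Adding $s_k$ moves each cell by $l_k=s_k/D_{k-1}$ places, and
$1\le l_k=o(m_k)$. On the core of cell $x$, the function $\Delta_k$ equals
$b_k(x+l_k)-b_k(x)$. Since $w_k=o(D_{k-1})$ and $\phi$ has bounded speed, the sets
$\{\Delta_k=c\}$ are asymptotically invariant for $(\phi,\mu)$.

\begin{lemma}\label{lem:flowmild}
The system $(G,\mu,\phi_1)$ is mildly mixing.
\end{lemma}

\begin{proof}
Suppose that $f\circ\phi_n\to f$ in $L^2(\mu)$ along a sequence of integers
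$n\to\infty$. All limits below are taken along this sequence. Define $k=k(n)$ by
$D_{k-1}/2\le n<D_k/2$. Fix $c\in\{1,\sqrt2\}$, and consider the asymptotically
invariant sets
\[
 F_n=\{g:\ \Delta_k(g)=0,\ \Delta_k(\phi_ng)=c\}.
\]

We claim that $\liminf\mu(F_n)>0$. Let $v$ be the integer with
$v-\frac12\le n/D_{k-1}<v+\frac12$, and put $l=l_k$. Then $1\le v\le(m_k+1)/2$.
So, for large $n$, the residue $v+l$ differs from each of $0,l,v$ modulo $m_k$. By
\eqref{eq:word}, the proportion of $x$ such that
\[
 b_k(x)=b_k(x+l)=b_k(x+v)=0,\qquad b_k(x+v+l)=c
\]
is at least $1/(2700d)-1/k$. Fix such an $x$. Since $n\le w_{k+2}$, we have
$|u(g,n)|=O(k)$. By \eqref{eq:lag}, $\phi_ng=g+n+O(k)$, and $k=o(D_{k-1})$. Hence,
for a $\lambda$-proportion at least $\frac12-o(1)$ of the points $g$ lying over
cell $x$, the point $g$ lies over the core of cell $x$ and $\phi_ng$ lies over the
core of cell $x+v$. These points belong to $F_n$, which proves the claim.

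Write $f_1\approx f_2$ if $\|1_{F_n}(f_1-f_2)\|_2\to0$. Then
\[
 f\approx f\circ\phi_{s_k}\approx f\circ\phi_{s_k+n}
  \approx f\circ\phi_{n-\eta c}\approx f\circ\phi_{-\eta c}.
\]
The first and third steps are \eqref{eq:shearL2}, applied at $g$ and at $\phi_ng$
respectively. The other two use $f\circ\phi_n\to f$. Applying
\eqref{eq:independent} to $|f-f\circ\phi_{-\eta c}|^2$ and using the claim, we get
$f=f\circ\phi_{-\eta c}$. The closed group $\{t:f\circ\phi_t=f\}$ thus contains
$\eta$ and $\sqrt2\,\eta$, so it is all of $\R$. By ergodicity of the flow, $f$ is
constant.
\end{proof}

\subsection{The product}
We now restore the index $i$. Let $X=\prod_iG_i$ and $\mu=\prod_i\mu_i$. Write
$\Phi_t=\prod_i\phi^{(i)}_t$ for the product flow, and let $\Phi^{(i)}_t$ be the
flow that moves only the $i$th coordinate.

\begin{lemma}\label{lem:unique}
The only $\Phi$-invariant probability measure is $\mu$.
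\end{lemma}

\begin{proof}
Let $\nu$ be an ergodic $\Phi$-invariant probability measure. Its marginals are
the measures $\mu_i$. Fix $i$ and $c\in\{1,\sqrt2\}$, and let $k\to\infty$ through
the class $k\equiv i\pmod d$. The sets
\[
 F_k=\{(g_1,\ldots,g_d):\ \Delta_{i,k}(g_i)=c,\ \
       \Delta_{j,k}(g_j)=0\text{ for all }j\ne i\}
\]
are asymptotically invariant for $(\Phi,\nu)$. By \eqref{eq:word},
\[
 \lambda_i(\Delta_{i,k}=c)\ge\frac19-o(1),\qquad
 \lambda_j(\Delta_{j,k}\ne0)\le\frac4{100d}+o(1)\quad(j\ne i).
\]
Hence $\liminf\nu(F_k)\ge(1-\eta)/9-(1+\eta)/25>0$. For continuous $f$,
\eqref{eq:shear} gives
\[
 \int_{\Phi_{s_k}F_k}f\,d\nu=\int_{F_k}f\circ\Phi_{s_k}\,d\nu
 =\int_{F_k}f\circ\Phi^{(i)}_{-\eta c}\,d\nu+o(1).
\]
Applying \eqref{eq:independent} to both ends, we obtain
$\int f\,d\nu=\int f\circ\Phi^{(i)}_{-\eta c}\,d\nu$. As this holds for $c=1$ and
$c=\sqrt2$, the measure $\nu$ is invariant under the whole flow $\Phi^{(i)}$. If
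$f\ge0$ is a bounded function of the other coordinates, the $i$th marginal of
$f\nu$ is then $\phi^{(i)}$-invariant, and so is a multiple of $\mu_i$. Thus each
coordinate is independent of the others, and $\nu=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, with $\Gamma$ in place of $S_\cP$]
Let $T=\Phi_1$ and $U=\prod_iU_i$. By Lemma~\ref{lem:open}, the open set $U$
avoids $\Gamma=\bigcup_i\Gamma_i$, and $\mu(U)>q^{-d}-\varepsilon$ if $\eta$ is
small enough. By Lemma~\ref{lem:flowmild}, $(X,\mu,T)$ is a product of mildly
mixing systems, so it is mildly mixing and in particular ergodic.

Let $\nu$ be any $T$-invariant probability measure. Lemma~\ref{lem:unique} gives
$\int_0^1(\Phi_t)_*\nu\,dt=\mu$. Since $\mu$ is an extreme point of the set of
$T$-invariant probability measures, $(\Phi_t)_*\nu=\mu$ for almost every $t$.
Hence $\nu=\mu$, and $T$ is uniquely ergodic. Finally, every nonempty closed
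invariant set carries an invariant measure, and $\mu$ has full support. So $T$ is
minimal.
\end{proof}

\end{document}
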